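\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\RR}{\mathbf R}
\newcommand{\NN}{\mathbf N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\st}[1]{\mathsf{#1}}

\begin{document}

\begin{titlepage}
\begin{center}
{\LARGE\bf Random triangles, finite matrix distributions and analytic sets.}

\bigskip\bigskip
Claude. Autonomous unpublished manuscript

\bigskip\bigskip
ABSTRACT
\end{center}

Vershik asked which probability laws on the distance matrices of order $n$ are obtained by choosing $n$ independent points in the Urysohn space. Simple criteria are known for $n=2$. We prove that for every $n\ge3$ there is no Borel criterion, even when the distances are restricted to a suitable fixed finite set. The realizable laws then form a subset of a finite-dimensional simplex, and every bounded analytic subset of $\RR^d$ is an affine section of it. Recognizing its rational points is a $\Sigma^1_1$-complete problem. The same universality holds among absolutely continuous laws. We also obtain every compact subset of $\RR^d$ as a section of the set of limiting triangle densities of edge-coloured graphs. Finally, the Gaussian laws proposed by Vershik are not realizable for any $n\ge4$.

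\begin{center} CONTENT \end{center}

1. Finite matrix distributions and the realization problem.

2. Programs and analytic sets.

3. Metric triples associated with a program.

4. Reconstruction of a run and the universality theorem.

5. Ergodic measures, laws with densities and Gaussian laws.

Bibliography.
\end{titlepage}

\section{Finite matrix distributions and the realization problem}

Let $\cR_n$ be the cone of {\it distance matrices} of order $n$: symmetric nonnegative matrices with zero diagonal which satisfy the triangle inequalities. Let $\cR$ be the analogous cone of infinite matrices. A {\it metric triple} $X=(X,\rho,\mu)$ is a complete separable metric space with a Borel probability measure. For independent points $x_1,x_2,\dots$ with law $\mu$, the law of the matrix $r_{ij}=\rho(x_i,x_j)$ is the {\it matrix distribution} of $X$. Its projection to $\cR_n$ is denoted by $D_n(X)$.

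The matrix distribution determines the triple on the support of its measure (Gromov \cite{G}, Vershik \cite{V}). The measures on $\cR$ which are matrix distributions are described in \cite{V} by explicit conditions. At the end of that paper Vershik posed the corresponding finite problem. Given a law on $\cR_n$, for instance a Gaussian one, is there a measure on the Urysohn space for which $n$ independent points have this law? He singled out the case $n=4$.

We call a law {\it realizable} if it is $D_n(X)$ for some triple, and we denote the set of realizable laws by $\cD_n$. Every Polish metric space embeds isometrically in the Urysohn space \cite{U}. So $\cD_n$ is exactly the set in Vershik's question, the measure not being required to have full support.

For $n=2$ this is the distance problem of Aldous, Blanc and Curien \cite{ABC}. They proved that a finitely supported law is realizable whenever it charges $0$. Gross \cite{Gr} treated countably supported laws and a class of densities. Th\"ale and Tuchel \cite{TT} proved that an atomless law is realizable if and only if its support contains $0$. The law of a random triangle is proposed in \cite{ABC} as the next problem.

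We show that the situation changes completely at $n=3$. For a finite set $\Delta\subset\RR_+$ let $\cR_n(\Delta)$ be the finite set of distance matrices with entries in $\Delta$. A law on $\cR_n(\Delta)$ is just a finite table of probabilities. Our main result, Theorem 1, is the following.

{\it For every $n\ge3$ and $d\ge1$ there is a finite set $\Delta$ such that every bounded analytic subset of $\RR^d$ is an affine section of the set of realizable laws on $\cR_n(\Delta)$.}

Thus realizability cannot be expressed by countably many inequalities, limits or other Borel conditions. For tables of rational numbers it is undecidable, and indeed not hyperarithmetical. The phenomenon persists for laws with densities. If we pass to the closure of $\cD_n$, we still obtain all compact sets as sections.

The statement is of the same kind as Mn\"ev's universality theorem \cite{Mn}, with analytic sets in place of semialgebraic ones. The closest earlier results concern graph limits. Hatami and Norine \cite{HN} proved that linear inequalities between subgraph densities are undecidable. Cooper, Kr\'al' and Martins \cite{CKM} placed an arbitrary graphon inside a finitely forcible one. Those results use large test graphs and concern closed conditions. Here three points suffice, and the set in question is not even Borel. Our problem also has a special difficulty: {\it all} the probabilities must be prescribed, although most of them depend on the unknown computation that we wish to encode.

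The proof has three parts. In Section 2 we represent an analytic set by a branching computation, which distributes its full mass only if it makes infinitely many successful choices. In Section 3 we turn the computation into a metric triple and cancel all the statistics which depend on these choices. In Section 4 we recover the computation from an arbitrary triple with the resulting law.

Several ingredients are familiar. Affine simulation of machines goes back at least to \cite{KCG}. Forcing a structure by a sum of squares is standard for graphons \cite{LS}. Lemma 3 is an interior point argument in the spirit of \cite{ELS}. The cancellation in Lemma 4 is the checkerboard move which preserves the margins of a contingency table; compare \cite{DO}.

\section{Programs and analytic sets}

From now on $n\ge3$ is fixed.

\subsection{Programs and runs}

\begin{definition}
A {\it program} with $m$ registers and $d$ outputs has a finite set $Q$ of {\it states}. Each state $q$ has a finite, possibly empty, list of {\it slots} $j=1,\dots,b(q)$. Each slot has a set $Q_{qj}\subset Q$ of admissible states and an affine map $\varphi_{qj}:\RR^m\to\RR^m$ with rational coefficients. There are distinguished states:
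\begin{itemize}
\item $\st{start}$, which is admissible in no slot and has one slot, with the constant map $(1,\dots,1)$;
\item $\st{stop}$, which is admissible in every slot and has no slots;
\item $\st{pay}(i,\beta)$ for $1\le i\le d$ and $\beta\in\{0,1\}$, which have no slots.
\end{itemize}
A {\it run} is a finite or infinite rooted tree in which every node $u$ carries a state $q(u)$ and a vector $x(u)\in[0,1]^m$. The root carries $\st{start}$ and $0$. A node in state $q$ has exactly $b(q)$ children. Its $j$-th child has a state in $Q_{qj}$ and the vector $\varphi_{qj}(x(u))$.
\end{definition}

In particular, a node can be in state $q$ only if all the vectors $\varphi_{qj}(x(u))$ lie in the cube. This is how programs perform tests.

Give a node of depth $h$ the weight $2^{-h}$. The {\it payment} $y_{i\beta}(R)$ of a run $R$ is the total weight of its nodes in state $\st{pay}(i,\beta)$. We call $R$ {\it complete} if $y_{i0}+y_{i1}=1$ for every $i$. Its {\it output} is then $t(R)=(y_{11},\dots,y_{d1})$.

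By a {\it language} we mean a set $\cL$ of finite words, closed under taking initial segments, over one of the alphabets $\{0,1\}^d\times\NN$ and $\{0,1\}^d$. Write the $l$-th letter as $(\beta_l,\nu_l)$ or $\beta_l$, respectively. Let $A(\cL)\subset[0,1]^d$ be the set of the points
$$\sum_{l\ge1}2^{-l}\beta_l$$
obtained from infinite words all of whose initial segments belong to $\cL$.

\begin{lemma}
For every decidable language $\cL$ there is a program with the following properties.
\begin{enumerate}
\item The total weight of the nodes of any run is at most $2+3d$.
\item The outputs of the complete runs form the set $A(\cL)$. Complete runs have no nodes in state $\st{stop}$, and they all coincide down to depth $n$.
\item If the alphabet is $\{0,1\}^d$, every run without $\st{stop}$ is complete.
\end{enumerate}
\end{lemma}

\begin{proof}
Store a counter with value $g\in\{0,1,\dots\}$ in a register as $x=2^{-g}$. The map $x\mapsto x/2$ increments it. The map $x\mapsto2x$ decrements it and is allowed only if $g>0$. The map $x\mapsto3x-2$ is allowed only if $g=0$, and then it changes nothing. So states with one slot can simulate any nondeterministic counter machine. Counter machines can decide every decidable set \cite{Mi}. We reserve one additional counter, again called $g$, for payments.

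For each $(i,\beta)$ introduce two auxiliary states. The first has four slots. Each of them decrements $g$ and admits the two auxiliary states. The second has two slots. Each of them tests that $g=0$ and admits $\st{pay}(i,\beta)$. As always, $\st{stop}$ is admitted too.

Consider a subtree which begins at depth $h$, with counter $g$, in one of these auxiliary states. If it does not contain $\st{stop}$, it branches fourfold $g$ times and then twofold once. It therefore pays
$$2\cdot4^g\cdot2^{-(h+g+1)}=2^{g-h}$$
to $(i,\beta)$. Otherwise it pays strictly less. In both cases its total weight is at most $3\cdot2^{g-h}$. We call it a {\it paying subtree}.

The {\it main line} of a run simulates a machine which makes $n$ idle steps and then works in stages $l=1,2,\dots$. At stage $l$ it chooses $\beta_l$. If the alphabet is infinite, it also chooses $\nu_l$, by a loop which increments a counter and may be left at any time. It then decides whether the word chosen so far belongs to $\cL$. If not, the only continuation is $\st{stop}$. If so, it enters a state with $d+1$ slots. One slot continues the main line. The others start paying subtrees for the pairs $(i,\beta_{l,i})$, $1\le i\le d$.

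After the initial step from the root, increment $g$ at every step of the main line except the steps which finish a stage. Increment it also on entering a paying subtree from the main line. The node which finishes stage $l$ then has $g=h-l$, where $h$ is its depth. Each of its paying subtrees begins at depth $h+1$ with counter $h+1-l$. So each pays at most $2^{-l}$, with equality exactly when it does not contain $\st{stop}$.

The main line has weight at most $2$, and assertion 1 follows. A run is complete exactly when all the stages are finished and no paying subtree is stopped. Its output is then $\sum_l2^{-l}\beta_l$. This gives assertion 2. For the finite alphabet every stage takes finitely many steps, which gives assertion 3.
\end{proof}

\subsection{A universal language}

We use the standard representation of analytic sets as projections of closed subsets of $\{0,1\}^{\NN}\times\NN^{\NN}$; see \cite{Ke}.

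\begin{lemma}
For every $d$ there is a decidable language $\cL$ over $\{0,1\}^{d+1}\times\NN$ such that $A(\cL)$ affinely spans $\RR^{d+1}$ and every analytic set $A\subset[0,1]^d$ has the form
$$A=\{t:(t,\gamma)\in A(\cL)\}$$
for some $\gamma\in[0,1]$. The same holds for compact sets $A$, with a language over $\{0,1\}^{d+1}$.
\end{lemma}

\begin{proof}
The preimage of $A$ under the binary expansion map is analytic, respectively closed. Hence $A=A(\cL')$ for some language $\cL'$ in dimension $d$, not necessarily decidable. Enumerate the nonempty words of its alphabet effectively as $W_1,W_2,\dots$. Let the binary digit of $\gamma$ in position $3k-2$ be $1$ exactly when $W_k\in\cL'$, and let the next two digits be $0,1$. This number has only one binary expansion.

A word of length $l$ in dimension $d+1$ consists of a word $W$ in dimension $d$ and a string of $l$ further digits. Put it in $\cL$ if the further digit in position $3k-2$ is $1$ whenever $W_k$ is an initial segment of $W$ and $3k-2\le l$. This is a decidable language, and the section of $A(\cL)$ at $\gamma$ is $A(\cL')$.

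If a number has the digit $1$ in all positions $3k-2$, the corresponding section is the whole cube. There is more than one such number, so $A(\cL)$ spans $\RR^{d+1}$.
\end{proof}

\section{Metric triples associated with a program}

Fix a decidable language $\cL$ such that $A(\cL)$ affinely spans $\RR^d$, and the program given by Lemma 1.

\subsection{Forests and their statistics}

To a node $u$ of depth $h\ge1$ with vector $x$ associate
$$z(u)=2^{-h}(1,x_1,\dots,x_m,1-x_1,\dots,1-x_m)\in\RR_+^{2m+1}.$$
The coordinates are numbered from $0$ to $2m$. For the root put $z=(1,0,\dots,0)$. Write $\varphi_{qj}(x)=Bx+e$ and define the linear map $M_{qj}:z\mapsto z'$ by
$$z'_0=\tfrac12z_0,\qquad (z'_k)_{k=1}^m=\tfrac12\bigl(B(z_k)_{k=1}^m+z_0e\bigr),\qquad z'_{m+k}=z'_0-z'_k .$$
If $v$ is the $j$-th child of $u$, then
\begin{equation}\label{step}
z(v)=M_{q(u)j}\,z(u).
\end{equation}

Replace each node $u$ by a set of {\it atoms}, one for every $k$ with $z_k(u)>0$. This atom has weight $z_k(u)$ and {\it label} $(q,j,p,k)$. Here $q$ is the state of $u$, $j$ is the slot which $u$ occupies ($j=0$ for the root), and $p$ is the depth of $u$ modulo $3$.

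Two different atoms are {\it mates} if they belong to the same node. They are {\it linked} if one of their nodes is the parent of the other. Otherwise they are {\it unrelated}. We also allow {\it spare} atoms, which have the label $*$, have any positive weight, and are unrelated to all other atoms. There are finitely many labels.

A {\it forest} is a finite disjoint union of runs and spare atoms, where the weights in each run may be multiplied by a common positive factor. We write $w(x)$ for the weight of an atom. For $\lambda>0$, the forest $\lambda F$ is obtained from $F$ by multiplying all the weights by $\lambda$.

A {\it pattern} is a connected graph with at most $n$ vertices. Each vertex has a label, and each edge is marked ``equal'', ``mates'' or ``linked''. Its weight in a forest is the sum of $\prod_v w(f(v))$ over all maps $f$ from its vertices to the atoms which respect these labels and marks. No condition is imposed on nonadjacent vertices.

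Let $s(F)$ be the finite vector of the weights of all patterns in $F$. Patterns are connected, so
$$s(F\sqcup F')=s(F)+s(F'),\qquad s(\lambda F)=\sum_{k=1}^n\lambda^ks_k(F),$$
where $s_k$ is the part of $s$ corresponding to patterns with $k$ vertices.

Let $V$ be the linear span of the vectors $s_k(F)$, where $F$ is a finite run or a spare atom of weight $1$. These vectors are rational. Moreover, $s(F)\in V$ for every forest $F$. Indeed, cut an infinite run at depth $h$ and put the nodes of this depth in state $\st{stop}$. We obtain a finite run which differs from the original one only in atoms of total weight tending to zero. Hence the vectors $s$ converge as $h\to\infty$.

\begin{lemma}
For every bounded set $S\subset V$ there is a rational vector $c\in V$ such that each vector $c-v$, $v\in S$, equals $s(G)$ for some forest $G$.
\end{lemma}

\begin{proof}
Choose forests $F_1,\dots,F_N$ such that the vectors $s_k(F_a)$ span $V$. Consider the map
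$$(\lambda_{al})\longmapsto s\Bigl(\bigsqcup_{a=1}^N\bigsqcup_{l=1}^n\lambda_{al}F_a\Bigr)=\sum_{a,l,k}\lambda_{al}^k\,s_k(F_a),\qquad\lambda_{al}>0.$$
If $\lambda_{a1},\dots,\lambda_{an}$ are distinct, the matrix $(k\lambda_{al}^{k-1})_{k,l}$ is invertible. So at a suitable point the differential maps onto $V$, and the set of all vectors $s(G)$ contains a ball of $V$. This set is closed under addition. It therefore contains balls of arbitrarily large radius. Take a rational $c$ near the centre of a sufficiently large one.
\end{proof}

\subsection{The model triples}

For a complete run $R$, let $F_R$ consist of $R$ and one spare atom, chosen so that the total weight is $(m+1)(2+3d)+1$. The vectors $s(F_R)$ are bounded. By Lemma 3 there are a rational vector $c$, independent of $R$, and forests $G_R$ such that
\begin{equation}\label{comp}
s(F_R)+s(G_R)=c.
\end{equation}

We define the {\it model} $X_R$. For each $\epsilon\in\{0,1\}^{n-1}$ take a copy of $F_R$ if the sum of the digits of $\epsilon$ is even, and a copy of $G_R$ if it is odd. Call $\epsilon$ the {\it address} of the atoms of this copy. Atoms of different copies are unrelated.

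Add points $a_1,\dots,a_{n-1}$ of weight $1$, each with its own new label. Add one more point $o$, whose weight is three times that of all the other points together. By \eqref{comp}, the total weight $Z$ is a rational number independent of $R$. Divide all weights by $Z$ to obtain $\mu$. In particular $\mu(o)=3/4$.

Every atom receives one {\it flag}:
\begin{itemize}
\item $\st{seed}$, if it is the root atom of the run in a copy of $F_R$;
\item $\st{root}$, if it is a root atom of a run in a copy of $G_R$;
\item $\st{stop}$, if its node is in state $\st{stop}$;
\item $(i,\beta)$, if it is the atom with $k=0$ of a node in state $\st{pay}(i,\beta)$;
\item $\st{plain}$, in all other cases.
\end{itemize}
The flag is a function of the label, except for the distinction between $\st{seed}$ and $\st{root}$.

Colour the pairs of different points as follows. In the last two lines $x$ and $y$ are atoms.
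\begin{center}
\begin{tabular}{ll}
pair & colour\\ \hline
$\{o,x\}$ & $(o,\text{ label of }x)$\\
$\{a_\alpha,a_{\alpha'}\}$ & $\{\alpha,\alpha'\}$\\
$\{a_\alpha,x\}$ & $(\alpha,\ \alpha\text{-th digit of the address of }x,\text{ flag of }x)$\\
$\{x,y\}$ & (unordered pair of labels, mates/linked/unrelated)
\end{tabular}
\end{center}
Assign different rational numbers in $[1,2]$ to the different colours, and use them as distances. The triangle inequalities hold automatically. So $X_R$ is a countable discrete metric triple. Let $\Delta$ consist of these numbers and $0$. It does not depend on $R$.

\begin{lemma}
There is an affine map $\Lambda$ with rational coefficients, from $\RR^d$ to the signed measures on $\cR_n(\Delta)$, such that
$$D_n(X_R)=\Lambda(t(R))$$
for every complete run $R$.
\end{lemma}

\begin{proof}
Classify the $n$-tuples of points by the positions in which $o,a_1,\dots,a_{n-1}$ occur. Tuples without atoms give a constant contribution.

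Suppose that some $a_\alpha$ does not occur. The matrix of the tuple is then determined by the following data about its atoms: their labels, their mutual relations, which of them are seeds, and their addresses without the $\alpha$-th digit. We claim that the total weight of the tuples with given data is a rational number independent of $R$.

Write the indicator of ``unrelated'' as $1$ minus the indicators of ``equal'', ``mates'' and ``linked''. Write the indicator of ``not a seed'' as $1$ minus that of ``seed''. After expansion, each term factors over the connected components of the graph of the imposed relations. Related atoms have the same address. So each nonzero factor is the weight of a pattern in the union of two copies whose addresses differ only in the $\alpha$-th digit, possibly with some vertices required to be seeds.

One of the two copies is $F_R$ and the other is $G_R$. If no seed is required, the factor is a coordinate of $c$, by \eqref{comp}. If a seed is required, the pattern lies in the part of $R$ of depth less than $n$, which is the same for all complete runs. This proves the claim.

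Every remaining tuple consists of $a_1,\dots,a_{n-1}$ and exactly one atom. Its matrix depends only on the positions of these points and on the address and flag of the atom. At an even address the total weights of the flags are
\begin{equation}\label{flags}
\st{seed}:1,\qquad\st{root}:0,\qquad\st{stop}:0,\qquad(i,0):1-t_i,\qquad(i,1):t_i,
\end{equation}
where $t=t(R)$. The weight of $\st{plain}$ is a rational constant, by the choice of the spare atom. At an odd address there are no seeds, and the weights of the other flags are rational affine functions of $t$ by \eqref{comp}.
\end{proof}

\section{Reconstruction of a run and the universality theorem}

\subsection{Reconstruction}

\begin{lemma}
The map $\Lambda$ is injective, and $\Lambda(t)$ is realizable if and only if $t\in A(\cL)$.
\end{lemma}

\begin{proof}
By \eqref{flags}, each $t_i$ is a fixed multiple of one of the coordinates of $\Lambda(t)$. So $\Lambda$ is injective. The models realize $\Lambda(t)$ for $t\in A(\cL)$.

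Conversely, let $D_n(X)=\Lambda(t)$, and replace $X$ by the support of its measure. By continuity all its distances lie in $\Delta$. Thus $X$ is countable and discrete, and every point has positive measure. Put $w=Z\mu$.

Since $A(\cL)$ spans $\RR^d$, the pair $(t,D_n(X))$ is an affine combination of pairs $(t(R),D_n(X_R))$. This has two consequences.

(a) {\it Every affine relation between $t$ and the probabilities in $D_n$ which holds in all the models holds in $X$.}

(b) {\it Every ordered triangle of $X$ is isometric to an ordered triangle of some model.}

We recover a run in five steps.

\medskip
{\it Step 1. The point $o$.} Call the colours in the first line of the table red. By (b), every triangle has either no red sides or two. So $X$ splits into two parts, and the red pairs are exactly those which meet both parts. By (a), a random pair is red with probability $3/8$. Hence the parts have measures $3/4$ and $1/4$.

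Let $\pi_1$ be the probability that two random points are different and both lie in the large part. Define $\pi_2$ in the same way for the small part. Let $H$ be the event that $r_{12}$ is neither zero nor red. Then
$$\Pr(H)=\pi_1+\pi_2,\qquad\Pr(H,\ r_{13}\text{ is red})=\tfrac14\pi_1+\tfrac34\pi_2 .$$
So $\pi_1$ is a linear function of $D_3$, the same for $X$ and for the models. It vanishes in the models, and hence in $X$. The large part is therefore a single point, which we call $o$.

\medskip
{\it Step 2. Labels and nodes.} The colour of $\{o,x\}$ defines a label for every $x\ne o$. By (b), applied to the triangles $(o,x,y)$, the colour of $\{x,y\}$ is the colour of a pair in a model with the same two labels. In particular, at most one point has the label of $a_\alpha$. By (a), this point exists and has weight $1$. We call it $a_\alpha$, and we call the points other than $o,a_1,\dots,a_{n-1}$ atoms.

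The distances to the $a_\alpha$ give each atom an address and a flag. Triangles $(a_\alpha,a_{\alpha'},x)$ show that the flag does not depend on $\alpha$. Triangles $(o,a_\alpha,x)$ show that it is compatible with the label. Triangles $(a_\alpha,x,y)$ show that mates and linked atoms have the same address.

The colours of a triangle of three different atoms determine the label of each vertex. Indeed, add the unordered pairs of labels on its two sides, as multisets, and subtract the pair on the opposite side. So (b) holds for such triangles together with their labels. It follows that the following properties of the models hold in $X$, since each involves at most three atoms.
\begin{itemize}
\item Spare atoms are unrelated to all other atoms.
\item On the other atoms, ``equal or mates'' is an equivalence relation. We call its classes nodes. The atoms of a node have the same $(q,j,p)$ and different $k$.
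\item Whether two atoms are linked depends only on their nodes. Linked nodes have residues $p$ and $p+1$ modulo $3$. We call them parent and child, and write $u\to v$.
\item If $u\to v$, then $j(v)\ge1$ is a slot of $q(u)$, and $q(v)$ is admissible in this slot.
\item A node has at most one parent and at most one child in each slot.
\end{itemize}

\medskip
{\it Step 3. Weights.} Let $z(u)$ be the vector of the weights of the atoms of $u$, with zeros in the missing positions. Using the Euclidean norm, put
$$E=\sum_u\sum_{j=1}^{b(q(u))}|M_{q(u)j}z(u)|^2+\sum_{v:\,j(v)\ge1}|z(v)|^2-2\sum_{u\to v}\langle M_{q(u)j(v)}z(u),z(v)\rangle .$$
All the sums converge absolutely, because the total weight is finite. The number $E$ is a fixed linear combination of the sums $W=\sum w(x)w(y)$ over ordered pairs of atoms with given labels $\ell,\ell'$ which are equal, mates or linked.

Each such $W$ is a linear function of $D_3$. For mates or linked atoms, the matrix of $(o,x,y)$ has probability $\frac34Z^{-2}W$. For equal atoms, let $W_\ell$ be the total weight of the label $\ell$. Then
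\begin{align*}
\Pr\bigl(r_{12}=r_{13}=(o,\ell),\ r_{23}=0\bigr)&=\tfrac34Z^{-2}W+\tfrac9{16}Z^{-1}W_\ell,\\
\Pr\bigl(r_{12}=(o,\ell)\bigr)&=\tfrac32Z^{-1}W_\ell .
\end{align*}

In the models $E=0$ by \eqref{step}. So $E=0$ in $X$ by (a). On the other hand, Step 2 allows us to write $E$ as the sum of the following nonnegative terms:
\begin{itemize}
\item $|M_{q(u)j(v)}z(u)-z(v)|^2$, for every pair $u\to v$;
\item $|M_{q(u)j}z(u)|^2$, for every slot of a node $u$ which has no child;
\item $|z(v)|^2$, for every node with $j(v)\ge1$ which has no parent.
\end{itemize}
All of them vanish. Therefore \eqref{step} holds in $X$, every node with $j\ge1$ has a parent, and every node with $z_0>0$ has a child in each slot.

\medskip
{\it Step 4. The seed.} The matrices of the tuples $(a_1,\dots,a_{n-1},x)$ give the total weight of the atoms with each address and flag. By (a), the values \eqref{flags} hold at every even address, and there are no seeds at odd addresses.

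The sum of $w(x)^2$ over all seeds is a linear function of $D_3$. This follows from the last calculation of Step 3, with $a_1$ in place of $o$. So this sum is $2^{n-2}$, as in the models. There are $2^{n-2}$ even addresses, and each has seeds of total weight $1$. Hence each has exactly one seed.

\medskip
{\it Step 5. The run.} Consider the seed with address $0$. Its label is $(\st{start},0,0,0)$. No other label in the models has the same $(q,j,p)$, so its node has $z=(1,0,\dots,0)$. By Steps 2 and 3, the descendants of this node form a run $R$ of our program. The register vectors lie in the cube because all weights are nonnegative. By \eqref{flags}, the run does not contain $\st{stop}$, and
\begin{equation}\label{ineq}
y_{i0}(R)\le1-t_i,\qquad y_{i1}(R)\le t_i .
\end{equation}

It remains to show that there are no other payments. Take any atom with address $0$ and flag $(i,\beta)$. Its node has $z_0>0$. Each passage to a parent doubles $z_0$. Since the total weight is finite, we reach a node with $j=0$ after finitely many steps. Its address is $0$, and at this address there is no flag $\st{root}$. So it is the node of the seed, and our atom belongs to $R$.

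The measure of $X$ is the sum of the measures of its points. Hence both inequalities in \eqref{ineq} are equalities. The run is complete and $t=t(R)\in A(\cL)$.
\end{proof}

\subsection{Universality}

\begin{theorem}
For every $n\ge3$ and $d\ge1$ there is a finite set $\Delta\subset\{0\}\cup[1,2]$ of rational numbers with the following property. For every bounded analytic set $A\subset\RR^d$ there is an injective affine map $\Lambda$ from $\RR^d$ to the signed measures on $\cR_n(\Delta)$ such that
$$\Lambda(t)\in\cD_n\quad\Longleftrightarrow\quad t\in A .$$
\end{theorem}

\begin{proof}
After an affine change of coordinates, $A\subset[0,1]^d$. Apply Lemmas 4 and 5, in dimension $d+1$, to the language of Lemma 2. Then fix the last coordinate at the value $\gamma$ corresponding to $A$. The set $\Delta$ depends only on the language and on $n$.
\end{proof}

\begin{corollary}
For every $n\ge3$ there is a finite set $\Delta$ for which the realizable laws on $\cR_n(\Delta)$ form a complete analytic, and hence non-Borel, subset of a finite-dimensional simplex.

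There is also a finite set $\Delta$ of rationals for which the following problem is $\Sigma^1_1$-complete: given a law on $\cR_n(\Delta)$ with rational probabilities, decide whether it is realizable.
\end{corollary}

\begin{proof}
A realization is given by a sequence of weights and a $\Delta$-valued matrix. The conditions on them are arithmetical in these data and in the law. This gives both upper bounds. For the first assertion take a complete analytic set $A\subset[0,1]$ in Theorem 1.

For the second, let $T_0,T_1,\dots$ be a uniformly decidable sequence of nonempty trees on $\NN$ for which the set of $e$ such that $T_e$ has an infinite branch is $\Sigma^1_1$-complete \cite{R}. Take $d=1$. Reject a word of length $l$ exactly when its first digit $\beta=1$ occurs in a position $e+2$, $e\ge0$, and $(\nu_{e+3},\dots,\nu_l)\notin T_e$. The other words form a decidable language $\cL$, and $0,1\in A(\cL)$.

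The number $t_e=2^{-e}/3$ has a unique binary expansion, whose first $1$ is in position $e+2$. So $t_e\in A(\cL)$ exactly when $T_e$ has an infinite branch. The law $\Lambda(t_e)$ is a rational convex combination of $\Lambda(0)$ and $\Lambda(1)$, and it is computable from $e$. Lemma 5 finishes the proof.
\end{proof}

\begin{remark}
The bound $n\ge3$ is sharp. By \cite{ABC}, a law on $\cR_2(\Delta)$ is realizable exactly when it charges $0$.
\end{remark}

\begin{remark}
The failure of Borel measurability comes from separability, which enters essentially at the end of Step 5. If the machine takes longer and longer to choose some $\nu_l$, the corresponding payment is divided among smaller and smaller atoms. In the limit it is carried by no points at all. The limiting measure on $\cR$ has the same $n$-th marginal, but it is not a matrix distribution.
\end{remark}

\section{Ergodic measures, laws with densities and Gaussian laws}

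\subsection{Ergodic measures and coloured graphs}

One might hope that the problem becomes tame if we give up separability. Let $\cE$ be the set of probability measures on $\cR$ which are invariant and ergodic under simultaneous finite permutations of rows and columns. Let $\cE_n$ be the set of their projections to $\cR_n$.

An invariant measure is ergodic exactly when submatrices on disjoint sets of indices are independent \cite[Chapter 7]{Ka}. So $\cE$ is weakly closed and contains all matrix distributions. A family of invariant measures is tight whenever the laws of $r_{12}$ are tight. Consequently $\cE_n$ contains the closure of $\cD_n$.

\begin{theorem}
For every $n\ge3$ and $d\ge1$ there is a finite set $\Delta$ with the following property. For every compact $K\subset\RR^d$ there is an injective affine map $\Lambda$ from $\RR^d$ to the signed measures on $\cR_n(\Delta)$ such that
$$\Lambda(t)\in\cE_n\quad\Longleftrightarrow\quad\Lambda(t)\in\cD_n\quad\Longleftrightarrow\quad t\in K .$$
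\end{theorem}

\begin{proof}
By Lemmas 2 and 5 it is enough to prove the following. If $\cL$ is a language over the finite alphabet and $\Lambda(t)$ is the projection of a measure $D\in\cE$, then $t\in A(\cL)$.

Choose an infinite matrix with law $D$. Let $X$ be the set of indices, with indices at distance zero identified. Almost surely all its principal submatrices of order $n$ lie in the support of $\Lambda(t)$. By ergodicity and the law of large numbers for exchangeable arrays, each occurs with frequency equal to its probability. By de Finetti's theorem, every set of indices defined by distances to finitely many points has a frequency. We repeat the proof of Lemma 5 with frequency in place of $\mu$. The new feature is that some points may have frequency zero, and together they may have positive frequency.

Assertions (a) and (b) and Steps 1 and 2 are unchanged. In Step 1, the equality $\pi_1=0$ means that almost surely no two indices represent different points of the large part.

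By Step 2, each atom has only boundedly many mates and linked atoms. Hence the indices which are related to a given index (equal, mates or linked) and represent points of frequency zero have frequency zero. By exchangeability, related pairs containing such a point have probability zero. The formulas for $W$ therefore remain valid, with $W_\ell$ defined by the frequency of the label. So $E=0$, and all its nonnegative terms vanish. Step 4 gives a seed of weight $1$ at address $0$.

The first part of Step 5 now gives a run without $\st{stop}$ which satisfies \eqref{ineq}. It is complete by assertion 3 of Lemma 1. So \eqref{ineq} consists of equalities, and $t\in A(\cL)$.
\end{proof}

For a complete graph whose edges are coloured with $N$ colours, consider the law of the three colours on a uniformly chosen ordered triple of different vertices. Let $P_N$ be the set of all limits of these laws as the number of vertices tends to infinity.

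\begin{corollary}
For every $d$ there is an $N$ such that every compact subset of $\RR^d$ is an affine section of $P_N$. For some fixed $N$, membership of a rational point in $P_N$ is undecidable.
\end{corollary}

\begin{proof}
Take $n=3$ and identify the colours with the elements of $\Delta$, including $0$. Every point of $P_N$ is a marginal of a subsequential limit of the laws of sampled arrays. This limit is exchangeable and has independent subarrays on disjoint sets of indices. If the marginal is $\Lambda(t)$, the array is almost surely a distance matrix, so $\Lambda(t)\in\cE_3$. Conversely, large random samples from a model show that its triangle law lies in $P_N$. The first assertion follows from Theorem 2.

For the second, reject a binary word of length $l$ exactly when its first $1$ is in a position $e+2$ and the $e$-th Turing machine halts within $l$ steps. For the resulting language, the proof of Theorem 2 shows that $\Lambda(2^{-e}/3)\in P_N$ exactly when this machine never halts.
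\end{proof}

\subsection{Laws with densities}

For $n=2$, absolutely continuous laws obey the simple criterion of \cite{TT}. There is no analogue for larger $n$.

\begin{corollary}
Let $n\ge3$, and let $A\subset\RR^d$ be a bounded analytic set. There is an injective affine map $\Lambda'$ from $\RR^d$ to the compactly supported absolutely continuous signed measures on $\cR_n$ such that $\Lambda'(t)$ is realizable exactly when $t\in A$.
\end{corollary}

\begin{proof}
Take $\Delta$ and $\Lambda$ from Theorem 1. Let $Y$ be a closed ball in $\RR^{n-1}$ with normalized Lebesgue measure, whose diameter $\delta$ is less than every gap between elements of $\Delta$. The map from $n$-tuples to distance matrices is a submersion at affinely independent tuples. So $D_n(Y)$ is absolutely continuous.

Put $\Lambda'(t)=\Lambda(t)*D_n(Y)$. The translates of the support of $D_n(Y)$ by the matrices of $\cR_n(\Delta)$ are disjoint, so $\Lambda'$ is injective. If $X$ realizes $\Lambda(t)$, then $X\times Y$, with the sum of the metrics, realizes $\Lambda'(t)$.

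Conversely, suppose that a triple with full support realizes $\Lambda'(t)$. All its distances lie in $\Delta+[0,\delta]$. Round them down to $\Delta$. The rounded distance is locally constant, and its matrix on $n$ random points has law $\Lambda(t)$. It therefore satisfies the triangle inequality almost everywhere, and hence everywhere. Its classes of points at distance zero are open, so there are countably many of them. The quotient is a triple realizing $\Lambda(t)$.
\end{proof}

\subsection{Gaussian laws}

Particular laws can of course still be decided. For the example proposed in \cite{V} there is an elementary obstruction.

\begin{theorem}
Let $n\ge4$. A nondegenerate Gaussian measure on the symmetric matrices with zero diagonal, conditioned on $\cR_n$, is not realizable. It does not even belong to $\cE_n$.
\end{theorem}

\begin{proof}
For a law in $\cE_n$ the entries $r_{12}$ and $r_{34}$ are independent. If $r_{12}<\delta$, then $|r_{1j}-r_{2j}|<\delta$ for $j=3,\dots,n$. So $n-1$ independent linear forms are less than $\delta$ in absolute value, and $\Pr(r_{12}<\delta)=O(\delta^{n-1})$. The same holds for $r_{34}$. Independence would give
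$$\Pr(r_{12}<\delta,\ r_{34}<\delta)=O(\delta^{2n-2}).$$

Now let $\delta<1$. Choose the distances between the points $1,3,5,6,\dots,n$ in $(2,3)$, and choose $r_{12},r_{34}$ in $(\delta/2,\delta)$. For $j\ge5$ choose $r_{2j}$ within $\delta/4$ of $r_{1j}$, and $r_{4j}$ within $\delta/4$ of $r_{3j}$. Finally choose $r_{14},r_{23},r_{24}$ within $\delta/4$ of $r_{13}$. All the triangle inequalities hold.

This region has volume of order $\delta^{2+2(n-4)+3}=\delta^{2n-3}$, and the Gaussian density is bounded below on it uniformly in $\delta$. This contradicts the previous estimate as $\delta\to0$.
\end{proof}

Three questions remain open. The last argument does not apply to $n=3$, and we do not know whether the standard Gaussian law of a triangle is realizable. Our measures do not have full support in the Urysohn space. Is the set of triangle laws of the measures with full support also non-Borel? Finally, our set $\Delta$ is large. What is the least number of distances for which the realizable triangle laws cease to form a Borel set?

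\end{document}
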